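\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Forb}{\mathrm{Forb}_L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the bound on the number of\\ linear hypergraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-graph is \textit{linear} if no two of its edges share more than one vertex. Balogh and Li proved that, for $r\geq 3$ and $\ell\geq 4$, there are $2^{O(n^{1+1/\lfloor \ell/2\rfloor})}$ linear $r$-graphs on $n$ vertices with girth larger than $\ell$, and $2^{O(n^{3/2})}$ with no linear $4$-cycle. We give a short, self-contained proof of both results, with explicit constants valid for all $n$.

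The proof uses neither containers nor supersaturation. Its main step shows that, in a graph of girth larger than $2k$, random walks guess the neighborhood of a deleted vertex of minimum degree with probability $2^{-O(n^{1/k})}$.
\end{abstract}

\section{Introduction}
An $r$-uniform hypergraph, or $r$-graph, is \textit{linear} if any two of its edges have at most one vertex in common. For $\ell\geq 3$, the \textit{linear cycle} $C_\ell^r$ has $\ell$ cyclically ordered edges: consecutive edges share exactly one vertex, these $\ell$ vertices are distinct, and non-consecutive edges are disjoint. The \textit{girth} of a linear $r$-graph is the least length of a linear cycle in it, or $\infty$ if there is none. Among the linear $r$-graphs on $[n]=\{1,\ldots,n\}$, let $\Forb(n,C_\ell^r)$ consist of those without $C_\ell^r$, and let $\Forb(n,r,\ell)$ consist of those with girth larger than $\ell$.

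By a theorem of Collier-Cartaino, Graber and Jiang~\cite{CGJ}, the members of these families have $O(n^{1+1/\lfloor \ell/2\rfloor})$ edges. Listing the edges therefore gives
\begin{equation}\label{trivial}
|\Forb(n,r,\ell)|\leq|\Forb(n,C_\ell^r)|\leq 2^{O(n^{1+1/\lfloor \ell/2\rfloor}\log n)}.
\end{equation}
The two main results of Balogh and Li~\cite{BL} remove the logarithm in (\ref{trivial}) for $\Forb(n,C_4^r)$ and for $\Forb(n,r,\ell)$. In this paper we give a new proof of both, in the following explicit form.

\begin{thm}\label{4cycle}
For all $r\geq 3$ and $n\geq 1$,
\[
|\Forb(n,C_4^r)|\leq 2^{80r^4n^{3/2}}.
\]
\end{thm}

\begin{thm}\label{girth}
Let $r\geq 3$, $\ell\geq 4$ and $k=\lfloor \ell/2\rfloor$. For all $n\geq 1$,
\[
|\Forb(n,r,\ell)|\leq 2^{10k^2n^{1+1/k}}.
\]
\end{thm}

The proof in~\cite{BL} passes to the shadow graph, which may contain short cycles, and extends the graph container method to graphs with few such cycles. For large $n$ it yields a smaller constant in Theorem~\ref{girth} than ours. The case $\ell=4$ of that theorem also appears in the work of Palmer, Tait, Timmons and Wagner~\cite{PTTW}; see~\cite{SV} for a correction. Later, Spiro and Verstra\"ete~\cite{SV} found a short reduction of Theorem~\ref{girth} to its analogue for graphs. The difficulty then lies in the following statement, where $g_k(n)$ is the number of graphs on $[n]$ with girth larger than $2k$.

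\begin{thm}\label{graphs}
For all $k\geq 2$ and $n\geq 1$, we have $g_k(n)\leq 2^{5k^2n^{1+1/k}}$.
\end{thm}

Up to the constant, Theorem~\ref{graphs} is due to Kleitman and Winston~\cite{KW} for $k=2$, and to Kleitman and Wilson~\cite{KWil}, Kreuter~\cite{Kr}, and Kohayakawa, Kreuter and Steger~\cite{KKS} in general. Morris and Saxton~\cite{MS} showed that forbidding $C_{2k}$ alone is enough, and Ferber, McKinley and Samotij~\cite{FMS} extended this to other forbidden graphs. As far as we know, every earlier proof combines a supersaturation estimate with a form of the container method.

Our contribution is a direct proof of Theorem~\ref{graphs} which needs neither. As in~\cite{KW}, we delete a vertex of minimum degree and count its possible neighborhoods. We guess the neighbors one at a time, each time starting at a random vertex and walking $k-1$ random steps away from the earlier guesses. This finds the next neighbor $u$ with good probability, unless a random walk from $u$ is likely to end outside the balls of radius $k$ around the earlier guesses (Lemma~\ref{sampling}). In that case $u$ adds many vertices to the union of these balls, which cannot happen often as there are only $n$ vertices (Lemma~\ref{escape}). So every possible neighborhood is guessed with probability $2^{-O(n^{1/k})}$, and this bounds their number.

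Counting objects through the probability of guessing them is the principle behind entropy proofs such as Radhakrishnan's~\cite{R}. Stationary walks and convexity were used by Alon, Hoory and Linial~\cite{AHL} to handle irregular graphs of large girth. The two reductions in Section~\ref{hyper} are variants of arguments from~\cite{SV} and~\cite{BL}. We prove them in full, so no result quoted above is used in our proofs.

\medskip
For a graph $F$, we write $e(F)$ for its number of edges, $\delta(F)$ for its minimum degree and $\deg(v)$ for the degree of a vertex $v$. The distance from $v$ to a set $T\subseteq V(F)$ is $\dist(v,T)$. It is infinite if no path joins $v$ to $T$, and in particular if $T=\emptyset$.

\section{The number of graphs of large girth}
\subsection{Preliminary results}
Fix $k\geq 2$. A walk $v_0v_1v_2\ldots$ is \textit{non-backtracking} if $v_{j+1}\neq v_{j-1}$ for all $j$. In a graph of girth larger than $2k$,
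\begin{equation}\label{unique}
\text{a non-backtracking walk of length $k$ is determined by its first and last vertex.}
\end{equation}
Indeed, the union of two such walks has at most $2k$ edges, so it is a forest. We first recall the Moore bound.

\begin{lemma}\label{moore}
If $F$ has at most $n$ vertices and girth larger than $2k$, then $\delta(F)\leq n^{1/k}+1$ and $e(F)\leq 2n^{1+1/k}$.
\end{lemma}
\begin{proof}
If $\delta(F)\geq 1$, then (\ref{unique}) gives $(\delta(F)-1)^k\leq n$. Repeatedly deleting a vertex of minimum degree now shows that $e(F)\leq n(n^{1/k}+1)\leq 2n^{1+1/k}$.
\end{proof}

\begin{defi}[Escape probability]
Let $F$ be a graph without isolated vertices, $u\in V(F)$ and $T\subseteq V(F)$. Let $X_0=u,X_1,\ldots,X_k$ be the simple random walk from $u$, in which each step goes to a uniformly random neighbor. Define
\[
p(u,T)=\Pr[\dist(X_k,T)>k].
\]
\end{defi}

\begin{lemma}\label{escape}
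Suppose that $F$ has at most $n$ vertices, girth larger than $2k$ and $\delta(F)\geq s\geq 1$. Let $u_1,\ldots,u_d\in V(F)$ and $T_i=\{u_1,\ldots,u_{i-1}\}$. Then
\[
\sum_{i=1}^d p(u_i,T_i)\leq \frac{(k-1)d}{s}+\frac{n}{s^k}.
\]
\end{lemma}
\begin{proof}
The sets $B_i=\{v:\dist(v,u_i)\leq k<\dist(v,T_i)\}$ are pairwise disjoint, and $p(u_i,T_i)$ is the probability that the walk from $u_i$ ends in $B_i$. This walk backtracks with probability at most $(k-1)/s$. By (\ref{unique}), at most $|B_i|$ of its non-backtracking outcomes end in $B_i$, and each has probability at most $s^{-k}$. Hence $p(u_i,T_i)\leq (k-1)/s+|B_i|/s^k$, and we sum over $i$.
\end{proof}

\subsection{Sampling lemma}
Say that $u$ is \textit{far} from $T$ if $\dist(u,T)\geq 2k-1$. The next lemma takes the place of the container algorithm. It makes no assumption on the girth.

\begin{lemma}[Sampling lemma]\label{sampling}
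Let $F$ be a graph without isolated vertices and $T\subseteq V(F)$. Then $p(u,T)>0$ whenever $u$ is far from $T$, and
\[
\sum_{u\text{ far from }T}\frac{\deg(u)}{2e(F)\,p(u,T)^{k-1}}\leq 1.
\]
\end{lemma}
\begin{proof}
For $1\leq j\leq k-1$, let $A_j=\{v:\dist(v,T)\geq 2k-j\}$, and let $q_j(v)$ be the proportion of the neighbors of $v$ which lie in $A_j$.

Let $u$ be far from $T$, and let $X_0,\ldots,X_k$ be the simple random walk from $u$. We always have $X_{j-1}\in A_j$, so $q_j(X_j)>0$. If $X_{j+1}\in A_j$, then $\dist(X_k,T)\geq (2k-j)-(k-j-1)>k$. Therefore
\begin{equation}\label{q}
0<\E[q_j(X_j)]=\Pr[X_{j+1}\in A_j]\leq p(u,T).
\end{equation}

We now define a second random walk, which does not depend on $u$. Choose $Y_{k-1}=v$ with probability $\deg(v)/(2e(F))$. For $j=k-1,\ldots,1$, let $Y_{j-1}$ be a uniformly random neighbor of $Y_j$ in $A_j$. If there is no such neighbor, stop and leave $Y_0$ undefined.

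Every walk $v_0\ldots v_{k-1}$ with $v_0=u$ has $v_{j-1}\in A_j$ for all $j$. So $(Y_0,\ldots,Y_{k-1})$ equals this walk with probability
\[
\frac{\deg(v_{k-1})}{2e(F)}\prod_{j=1}^{k-1}\frac{1}{\deg(v_j)q_j(v_j)}
=\frac{\deg(u)}{2e(F)}\cdot\prod_{j=0}^{k-2}\frac{1}{\deg(v_j)}\cdot\prod_{j=1}^{k-1}\frac{1}{q_j(v_j)}.
\]
The middle factor on the right is the probability that $(X_0,\ldots,X_{k-1})$ equals the same walk. Summing over these walks, we obtain
\[
\Pr[Y_0=u]=\frac{\deg(u)}{2e(F)}\,\E\Bigg[\prod_{j=1}^{k-1}\frac{1}{q_j(X_j)}\Bigg]
\geq\frac{\deg(u)}{2e(F)}\prod_{j=1}^{k-1}\frac{1}{\E[q_j(X_j)]}
\geq\frac{\deg(u)}{2e(F)\,p(u,T)^{k-1}}.
\]
The first inequality is Jensen's, since $1/(t_1\cdots t_{k-1})=\exp(-\sum_j\ln t_j)$ is convex for positive $t_1,\ldots,t_{k-1}$. The second is (\ref{q}). The events $Y_0=u$ are disjoint for different $u$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{graphs}}
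Let $n\geq 2$ and $x=n^{1/k}$, and note that $n\leq 2^{kx}$. Given a graph $G$ on $[n]$ of girth larger than $2k$, let $v$ be a vertex of minimum degree $d$, and let $F=G-v$. There are at most $n^2g_k(n-1)$ choices for $(v,d,F)$. We claim that each of them leaves at most $2^{3(k^2+1)x}$ choices for the neighborhood $S$ of $v$. This gives
\[
g_k(n)\leq 2^{(3k^2+2k+3)x}g_k(n-1)\leq 2^{5k^2n^{1/k}}g_k(n-1),
\]
and the theorem follows by induction from $g_k(1)=1$.

If $d\leq 1$, there are at most $n$ choices for $S$ and the claim holds. Otherwise, let $s=d-1$ and $y=x/s$. Then $\delta(F)\geq s\geq 1$. Lemma~\ref{moore}, applied to $G$ and to $F$, gives $y\geq 1$ and $2e(F)\leq 4(sy)^{k+1}$. From now on, degrees, distances and walks refer to $F$.

Call a sequence $(u_1,\ldots,u_d)$ \textit{good} if each $u_i$ is far from $T_i=\{u_1,\ldots,u_{i-1}\}$. All $d!$ orderings of $S$ are good, because a path of length at most $2k-2$ between two vertices of $S$ would form with $v$ a cycle of length at most $2k$. Give each good sequence the weight
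\[
W=\prod_{i=1}^d\frac{\deg(u_i)}{2e(F)\,p(u_i,T_i)^{k-1}}.
\]
Summing over $u_d$, then over $u_{d-1}$, and so on, we see from Lemma~\ref{sampling} that the weights add up to at most $1$.

On the other hand, by Lemma~\ref{escape}, the average of the numbers $p(u_i,T_i)$ is at most $(k-1)/s+y^k/d\leq ky^k/s$. By the AM--GM inequality, every good sequence has
\[
W\geq\left(\frac{s}{4(sy)^{k+1}}\left(\frac{s}{ky^k}\right)^{k-1}\right)^d=\left(4k^{k-1}s\,y^{k^2+1}\right)^{-d}.
\]
Since $d!\geq (s/4)^d$ and $16k^{k-1}\leq 2^{4+(k-1)^2}\leq 2^{k^2+1}$, the number of choices for $S$ is at most
\[
\frac{1}{d!}\left(4k^{k-1}s\,y^{k^2+1}\right)^{d}\leq (2y)^{(k^2+1)d}\leq 2^{3(k^2+1)x},
\]
where the last step uses $2y\leq 2^{3y/2}$ and $yd\leq 2ys=2x$. This proves the claim.\qed

\section{Hypergraph enumeration}\label{hyper}
\subsection{Proof of Theorem~\ref{girth}}
Following Spiro and Verstra\"ete~\cite{SV}, we encode a hypergraph by graphs of large girth. Their graphs take one pair from each hyperedge. We take a tree instead, so that two graphs suffice for every $r$. The next observation is implicit in~\cite{BL,SV}.

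\begin{lemma}\label{trees}
Let $H\in\Forb(n,r,\ell)$, and choose for each hyperedge a tree on some of its vertices. The union $G$ of these trees has girth larger than $\ell$.
\end{lemma}
\begin{proof}
By linearity, each edge of $G$ comes from a unique hyperedge. Suppose that $G$ has a cycle of length at most $\ell$, and cut it into maximal arcs coming from a single hyperedge. There are at least two arcs, as a tree has no cycle. The ends of the arcs, alternating with their hyperedges, form a closed non-backtracking walk of length at most $2\ell$ in the vertex--hyperedge incidence graph of $H$.

Hence a shortest cycle $v_1e_1\ldots v_je_j$ of the incidence graph has $j\leq\ell$. By linearity, $j\geq 3$ and consecutive hyperedges on this cycle share just one vertex. Non-consecutive ones are disjoint, since a common vertex would give a shorter cycle. So $e_1,\ldots,e_j$ form a $C_j^r$, a contradiction.
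\end{proof}

\begin{proof}[Proof of Theorem~\ref{girth}]
Given $H\in\Forb(n,r,\ell)$, define graphs $G_1$ and $G_2$ on $[n]$ as follows. For each hyperedge, put into $G_1$ the star joining its smallest vertex to the other $r-1$ vertices, and put into $G_2$ the increasing path through those $r-1$ vertices. By Lemma~\ref{trees}, both graphs have girth larger than $\ell\geq 2k$.

We claim that $(G_1,G_2)$ determines $H$. For $v\in[n]$, let $U$ be the set of neighbors of $v$ in $G_1$ which are larger than $v$. Then $U$ is the disjoint union of the sets $e\setminus\{v\}$ over the hyperedges $e$ with smallest vertex $v$. Each of these sets is connected in $G_2$. No edge of $G_2$ joins two of them, since the hyperedge containing that edge would complete a $C_3^r$. So they are exactly the components of the induced graph $G_2[U]$, which proves the claim. By Theorem~\ref{graphs},
\[
|\Forb(n,r,\ell)|\leq g_k(n)^2\leq 2^{10k^2n^{1+1/k}}.\qedhere
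\]
\end{proof}

\subsection{Proof of Theorem~\ref{4cycle}}
We split a linear $r$-graph without $C_4^r$ into a bounded number of $r$-graphs of girth larger than $4$. The following lemma and its short proof are adapted from~\cite[Section~4.2]{BL}.

\begin{lemma}\label{triangles}
If $H\in\Forb(n,C_4^r)$, then each hyperedge $e$ of $H$ lies in fewer than $2r^4$ copies of $C_3^r$.
\end{lemma}
\begin{proof}
Fix distinct $u,v\in e$, and consider the pairs $(f,h)$ of hyperedges with $u\in f$ and $v\in h$ which form a $C_3^r$ with $e$. By linearity, such a pair is determined by the vertex $w\in f\cap h$. Suppose that $(f_0,h_0)$ is one such pair, and let $Z=(f_0\cup h_0)\setminus\{u,v\}$. For every such pair $(f,h)$, the set $f\cup h$ meets $Z$, as otherwise $f_0,h_0,h,f$ form a $C_4^r$. So $w$ lies in a hyperedge containing a vertex of $Z$ and one of $u,v$. There are at most $2|Z|<4r$ such hyperedges, and hence fewer than $4r^2$ choices for $w$. Summing over the $\binom r2$ pairs $\{u,v\}$ gives the lemma.
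\end{proof}

\begin{proof}[Proof of Theorem~\ref{4cycle}]
Given $H\in\Forb(n,C_4^r)$, color its hyperedges one by one with $2r^4$ colors so that no $C_3^r$ becomes monochromatic. This is possible by Lemma~\ref{triangles}, since each $C_3^r$ through the current hyperedge forbids at most one color. Every color class belongs to $\Forb(n,r,4)$, and $H$ is the union of the classes. By Theorem~\ref{girth},
\[
|\Forb(n,C_4^r)|\leq|\Forb(n,r,4)|^{2r^4}\leq 2^{80r^4n^{3/2}}.\qedhere
\]
\end{proof}

\end{document}
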